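\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Source-independent determination of coupled-channel transitions from femtoscopy, with application to the double-strangeness pentaquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation functions associated with the predicted $P_{css}(4493)$ and $P_{css}(4633)$ were recently found to be sensitive to channel coupling, for one interaction model and a Gaussian source. We show that correlation functions \emph{determine} the strength of the transitions, without a model of the interaction or of the source. Two identities hold to all orders in the momentum around any Coulomb-free $S$-wave threshold. At lowest order, the logarithmic slope of the correlation function of the opening channel gives the imaginary part of its scattering length. A second-order kink in each lower channel gives the modulus of the corresponding transition amplitude. We also prove that these are the only properties of the threshold amplitudes of the opening channel that can be obtained without knowing the source. Slope and kink vanish for every uncoupled interaction. In the $P_{css}$ model, the transition responsible for the binding raises the $D_s^-\Xi_c^{\prime0}$ slope from $0.012$ to $0.17$~fm and enlarges the kink about thirtyfold, for any source.
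\end{abstract}

\maketitle

\section{Introduction}

Many hadrons found in the last two decades lie close to two-hadron thresholds and are candidates for molecular states~\cite{Guo}. Their constituents are usually too short-lived for scattering experiments, and momentum correlations in high-energy collisions have become an important substitute~\cite{Fabbietti}.

Some predicted molecules owe their binding to a transition between channels. Mars\'e-Valera, Magas and Ramos found two such states with hidden charm and double strangeness, $P_{css}(4493)$ and $P_{css}(4633)$~\cite{MMR} (see also Ref.~\cite{Roca}). Lai \textit{et al.}~\cite{Lai} computed the associated correlation functions (CFs) and found that they change markedly when the off-diagonal potentials are deleted. That comparison keeps the diagonal potentials, the source and the production weights fixed. It does not exclude that another uncoupled interaction, or another source, gives the same curves. Lai \textit{et al.} also note that binding and repulsion look alike in the $D_s^-\Xi_c^{\prime0}$ channel.

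Other coupled-channel calculations~\cite{CC,Recent}, inverse analyses~\cite{Inverse} and fits to data~\cite{ALICE} likewise rely on a parametrized source. Epelbaum \textit{et al.}~\cite{Epelbaum} stressed that the source depends on the off-shell representation of the interaction. Liu \textit{et al.}~\cite{Density} have since formulated CFs with a general density operator and proposed to calibrate the source and the interaction together on a reference pair. We ask what can be learned with no such calibration.

Our starting point is the classical theory of thresholds~\cite{Wigner,Newton}. The factor $1-2q\,\im f$ is familiar from reaction cross sections and line shapes~\cite{Shapiro,Cusps}. Cabibbo~\cite{Cabibbo} and Hyodo and Oka~\cite{HO} extracted transition amplitudes from the linear terms of a cusp in a decay spectrum. Reference~\cite{HO} is the closest to this work: its second-order coefficients already satisfy the analogue of our Eq.~(\ref{kink}), for a single coherent production amplitude. A femtoscopic source is extended and incoherent. We show that the linear terms then give only a lower bound, whereas the second-order relation remains exact. We extend that relation to all orders, derive a sum rule among CFs, and prove that the threshold information so obtained cannot be enlarged.

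Section~II specifies the $P_{css}$ model and our general assumptions. Section~III contains the proofs and the application, and Sec.~IV a summary.

\section{Formalism}

\subsection{Amplitudes for the $P_{css}$ states}

Channels are numbered by increasing threshold and have momenta $k_l$. We normalize the symmetric $S$-wave amplitudes by
\begin{equation}
S_{li}=\delta_{li}+2i\sqrt{k_lk_i}\,f_{li}.
\end{equation}
In the pseudoscalar--baryon (PB) sector, channels 1 to 4 are $\eta_c\Xi^-$, $D_s^-\Xi_c^0$, $D_s^-\Xi_c^{\prime0}$ and $D^-\Omega_c^0$. In the vector--baryon (VB) sector the mesons are $J/\psi$, $D_s^{*-}$ and $D^{*-}$. The model of Refs.~\cite{MMR,Lai} reads $f=(1-vg)^{-1}v$, with
\begin{equation}
v_{ij}=c_{ij}\frac{2\sqrt s-M_i-M_j}{32\pi F^2\sqrt s}\sqrt{(E_i+M_i)(E_j+M_j)}.
\label{v}
\end{equation}
Here $M_i$ and $E_i$ are baryon masses and energies, and $F$ is the decay constant. The nonzero entries of the symmetric matrix $c$ are $c_{12}=\sqrt6/8$, $c_{13}=\sqrt2/8$, $c_{14}=-1/4$, $c_{22}=c_{33}=-8/9$, $c_{34}=-\sqrt2$ and $c_{44}=1/9$.

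The diagonal loop matrix is $g_l=\tilde g_l(0)$, where
\begin{equation}
\tilde g_l(r)=\frac1\pi\int_0^\Lambda\!\frac{p^2dp\;j_0(pr)}{p^2-k_l^2-i0}\sum_{a}\frac{E_a}{\sqrt{p^2+m_a^2}}.
\label{gt}
\end{equation}
The sum runs over the two hadrons of channel $l$, with masses $m_a$ and on-shell energies $E_a$, and $\Lambda=800$~MeV. Integration gives
\begin{align}
g_l=ik_l+\frac1\pi\sum_a\Big[&E_a\arsinh\frac{\Lambda}{m_a}\nonumber\\
&-k_l\artanh\frac{k_l\sqrt{\Lambda^2+m_a^2}}{\Lambda E_a}\Big].
\label{g}
\end{align}
The scattering state $\phi_i$ has the components~\cite{Vidana}
\begin{equation}
\phi_{li}(r)=\sqrt{\mu_l}\,\big[\delta_{li}\,j_0(k_ir)+\tilde g_l(r)f_{li}\big],
\label{wfmodel}
\end{equation}
where $\mu_l=M_l$ in this covariant normalization.

\subsection{Correlation functions for a general source}

Besides this model, we admit any Hermitian $N$-channel $S$-wave potential that vanishes beyond some radius $r_0$. It may be nonlocal or velocity dependent. For $r>r_0$,
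\begin{equation}
r\phi_{li}(r)=\sqrt{\mu_l}\,\Big[\delta_{li}\frac{\sin k_ir}{k_i}+f_{li}\,e^{ik_lr}\Big],
\label{wf}
\end{equation}
where $\mu_l$ is now the reduced mass.

The source is an arbitrary positive operator $\hat\rho$~\cite{Epelbaum,Density}. It may be nonlocal, differ between channels, and contain coherences between them. The angle-averaged CF is
\begin{equation}
C_i=\frac{\langle\phi_i|\hat\rho|\phi_i\rangle}{\mu_iw_i}+h_i ,
\label{CF}
\end{equation}
where $w_i$ normalizes the uncorrelated pair yield and $h_i\ge0$ comes from the free waves with $L\ge1$. The function $h_i$ is even in $k_i$ and vanishes at $k_i=0$. For $\hat\rho=\mathrm{diag}[w_ls_l(r)]$ with normalized profiles $s_l$, Eq.~(\ref{CF}) is the coupled-channel Koonin--Pratt formula~\cite{KP,CC} with weights $\omega_l=w_l/w_i$. We shall need the ratio
\begin{equation}
\xi_{ni}=\frac{\mu_nw_n}{\mu_iw_i}.
\end{equation}
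It is measurable, because the efficiency-corrected pair spectra are $dN_i/dE\propto k_i\mu_iw_iC_i$ with a common factor.

Fix a threshold $n$, distinct from the others, and write $q=k_n$. Near $q=0$ the energy and all other $k_l$ are analytic in $q^2$. We make three regularity assumptions.
\begin{enumerate}
\item[(A1)] The solutions regular at the origin form an $N$-dimensional space with a basis analytic in the energy, as is standard for finite-range potentials~\cite{Newton}. This is not needed for the model of Sec.~II\,A.
\item[(A2)] The Jost determinant, or $\det(1-vg)$ in the model, does not vanish exactly at the threshold.
\item[(A3)] The operator $e^{\epsilon r}\hat\rho\,e^{\epsilon r}$ is bounded for some $\epsilon>0$, and $C_n(0)>0$.
\end{enumerate}
The decay condition in (A3) is relaxed below.

\section{Results and discussions}

\subsection{Exact relations among correlation functions}

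\textit{Scattering states.} We first derive the discontinuity relation
\begin{equation}
\phi_i(q)-\phi_i(-q)=2iq\,f_{ni}(q)\,\phi_n(-q),\qquad i\le n,
\label{disc}
\end{equation}
where $-q$ is reached by analytic continuation.

For a finite-range potential, let $\sqrt{\mu_l}\,u_l(r)/r$ be the components of a regular solution. Its incoming amplitudes are
\begin{equation}
I_l=e^{ik_lr}\,(u_l'-ik_lu_l),\qquad r>r_0,
\label{I}
\end{equation}
which do not depend on $r$. Evaluated on the basis of (A1), they form the Jost matrix, which is analytic in $q$. By (A2), a regular solution is uniquely fixed by its $I_l$ for small $|q|$. The state $\phi_i(q)$ is the one with $I_l=\delta_{li}$, so it is analytic in $q$.

The states at $q$ and $-q$ have the same energy. Evaluate Eq.~(\ref{I}) on $\phi_i(q)$, but with $k_n=-q$. By Eq.~(\ref{wf}) the result is $\delta_{li}+2iqf_{ni}(q)\delta_{ln}$. These are the incoming amplitudes of $\phi_i(-q)+2iqf_{ni}(q)\phi_n(-q)$, and uniqueness gives Eq.~(\ref{disc}).

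In the model, only $\tilde g_n$ has a part odd in $q$. It comes from the pole in Eq.~(\ref{gt}):
\begin{equation}
\tilde g_n(r;q)-\tilde g_n(r;-q)=2iq\,j_0(qr).
\end{equation}
The identity $f(q)-f(-q)=f(-q)[g(q)-g(-q)]f(q)$ then becomes
\begin{equation}
f_{li}(q)-f_{li}(-q)=2iq\,f_{ln}(-q)f_{ni}(q).
\end{equation}
Inserting both relations in Eq.~(\ref{wfmodel}) gives Eq.~(\ref{disc}) again, for any $v$ analytic in the energy.

\textit{The opening channel.} In both cases $e^{-\epsilon r}\phi_i(q)$ is square integrable and analytic for small $|q|$. By (A3),
\begin{equation}
Q_i(p,q)=\langle\phi_i(p^*)|\hat\rho|\phi_i(q)\rangle
\end{equation}
is therefore analytic in $p$ and $q$ near zero, and $h_i$ is analytic in $q^2$. Thus $C_n(q)$ is a convergent power series, which also defines $C_n(-q)$. For $i=n$, Eq.~(\ref{disc}) says that $\phi_n(q)=S_{nn}(q)\phi_n(-q)$. For small real $q$ this gives the first identity,
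\begin{equation}
C_n(q)-h_n=|S_{nn}(q)|^2\,\big[C_n(-q)-h_n\big].
\label{id1}
\end{equation}

\textit{The lower channels.} For $i<n$, the CF is given by one power series above threshold $n$ and by another below it, where $q=i\kappa$:
\begin{align}
C_i^>(q)&=\frac{Q_i(q,q)}{\mu_iw_i}+h_i=\sum_m\alpha_mq^m,\nonumber\\
C_i^<(\kappa)&=\frac{Q_i(-i\kappa,i\kappa)}{\mu_iw_i}+h_i=\sum_m\beta_m\kappa^m .
\label{series}
\end{align}
Both series are observable, and $\alpha_0=\beta_0$. Define
\begin{align}
\Delta_i(q)&=C_i^>(q)+C_i^>(-q)-C_i^<(iq)-C_i^<(-iq)\nonumber\\
&=2\sum_{m\ge1}\big[\alpha_{2m}-(-1)^m\beta_{2m}\big]q^{2m}.
\end{align}
Any term analytic in the energy cancels from $\Delta_i$, and so does $h_i$. For real $q$, what remains is
\begin{align}
\mu_iw_i\Delta_i={}&Q_i(q,q)+Q_i(-q,-q)\nonumber\\
&-Q_i(q,-q)-Q_i(-q,q).
\end{align}
This is the expectation value of $\hat\rho$ in the state $\phi_i(q)-\phi_i(-q)$. By Eq.~(\ref{disc}), that state is a multiple of $\phi_n(-q)$, which yields the second identity,
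\begin{equation}
\Delta_i(q)=4\,\xi_{ni}\,q^2|f_{ni}(q)|^2\,\big[C_n(-q)-h_n\big].
\label{id2}
\end{equation}
The unknown matrix element of the source in channel $i$ is thus the one measured in channel $n$.

Unitarity gives $\sum_{i<n}4qk_i|f_{ni}|^2=1-|S_{nn}|^2$. Together with Eqs.~(\ref{id1}) and (\ref{id2}), it implies the sum rule
\begin{equation}
\sum_{i<n}\frac{k_i}{\xi_{ni}}\,\Delta_i(q)=q\,\big[C_n(-q)-C_n(q)\big],
\label{sum}
\end{equation}
which contains only observables. Each term on the left is nonnegative, so a deficit measures the flux into channels that were not observed. The share of channel $i$ in the sum is $|S_{ni}|^2/(1-|S_{nn}|^2)$. All inelastic branching fractions of channel $n$ are therefore determined wherever the series converge.

\textit{Threshold values.} The lowest orders of Eqs.~(\ref{id1}) and (\ref{id2}) are free of $h_n=O(q^2)$. They give a slope $\lambda_n$ and a kink $\chi_{ni}$:
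\begin{align}
\lambda_n&\equiv-\frac{C_n'(0)}{C_n(0)}=2\,\im f_{nn}=2\sum_{i<n}k_i|f_{ni}|^2,
\label{slope}\\
\chi_{ni}&\equiv\alpha_2+\beta_2=2\,\xi_{ni}\,C_n(0)\,|f_{ni}|^2.
\label{kink}
\end{align}
All amplitudes here are taken at threshold $n$. \emph{The CFs thus fix $\im f_{nn}$ and every $|f_{ni}|$, whatever the source and the off-shell behavior.}

In particular, $\lambda_n=\chi_{ni}=0$ for every uncoupled interaction, whether it is repulsive, attractive or binding. Conversely, $\lambda_n=0$ forces all $f_{ni}$ with $i<n$ to vanish at threshold. Lower channels are often described as merely adding an effective attraction to a CF~\cite{Fabbietti}. Equation~(\ref{slope}) shows that they also add a linear term, which no elastic attraction can produce.

\textit{Linear terms of the cusp.} Equation~(\ref{disc}) gives $d\phi_i/dq=if_{ni}\phi_n$ at $q=0$. With $Z=f_{ni}\langle\phi_i|\hat\rho|\phi_n\rangle/(\mu_iw_i)$, Eq.~(\ref{series}) then has $\alpha_1=-2\,\im Z$ and $\beta_1=-2\,\re Z$. The Cauchy--Schwarz inequality and $h_i\ge0$ imply
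\begin{equation}
|f_{ni}|^2\ \ge\ \frac{\alpha_1^2+\beta_1^2}{4\,\xi_{ni}\,\alpha_0\,C_n(0)} .
\label{CS}
\end{equation}
Equality holds for a rank-one source with $h_i=0$, where Eq.~(\ref{CS}) is the extraction formula of Ref.~\cite{HO}. Section~III\,D shows that it can be arbitrarily far from equality in femtoscopy.

\textit{Long tails.} For a finite-range potential and a bounded local source, normalizability suffices for Eqs.~(\ref{slope}) and (\ref{kink}). Cauchy and L\'evy profiles are therefore included. To see this, truncate the source at $r=r_1$, so that (A3) holds. For $r>r_0$, the angle-averaged density in channel $l$, including all waves, is $\mu_l$ times
\begin{equation}
\delta_{li}\Big[1+\frac{2}{r^2}\,\re\Big(f_{ii}\!\int_0^r\! e^{2ik_ix}dx\Big)\Big]+\frac{|f_{li}e^{ik_lr}|^2}{r^2}.
\label{dens}
\end{equation}
For $i=n$, its first derivative in $q\ge0$ is bounded uniformly in $r$. For $i<n$, the same holds for its first two derivatives in $q\ge0$ or $\kappa\ge0$. By dominated convergence, the coefficients in Eqs.~(\ref{slope}) and (\ref{kink}) exist for the full source and equal their limits as $r_1\to\infty$.

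\textit{Spin.} Each total spin $J$ is a separate $S$-wave problem. Equation~(\ref{sum}) is linear in the CFs and so holds for the unpolarized average. Equations~(\ref{slope}) and (\ref{kink}) give averages over $J$ with weights proportional to $(2J+1)C_n^J(0)$. In the VB model the two spins have equal amplitudes.

\subsection{Limits of a source-independent analysis}

The remaining properties of the threshold amplitudes $f_{n1},\dots,f_{nn}$ are $\re f_{nn}$ and the phases of the $f_{ni}$. We now show that none of them follows from the CFs alone. We use a radial point transformation, of the kind that relates hard cores to velocity-dependent forces~\cite{Baker}.

Take a Hamiltonian $H$ with a finite-range potential, and any real numbers $\ell_1,\dots,\ell_N$. Choose smooth functions $x_l(r)$ with $x_l'>0$, equal to $r$ near the origin and to $r+\ell_l$ at large $r$. Define
\begin{equation}
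(Uu)_l(r)=\sqrt{x_l'(r)}\;u_l\big(x_l(r)\big)
\end{equation}
on $S$ waves, and $U=1$ on the other waves. This operator is unitary and is a translation at large $r$. Hence $UHU^\dagger$ again has a finite-range, velocity-dependent potential. The source $U\hat\rho U^\dagger$ is positive, and it obeys (A3) because $x_l(r)-r$ is bounded.

By Eq.~(\ref{I}), $U$ multiplies $I_l$ by $e^{-ik_l\ell_l}$. The new scattering states are therefore $e^{ik_i\ell_i}U\phi_i$. The phase cancels in Eq.~(\ref{CF}), so with the same normalizations $w_i$, \emph{every CF is unchanged at every momentum}. The $S$ matrix, however, becomes
\begin{equation}
S_{li}\ \to\ e^{ik_l\ell_l}\,S_{li}\,e^{ik_i\ell_i}.
\end{equation}
At threshold $n$ this means
\begin{equation}
f_{nn}\to f_{nn}+\ell_n,\qquad f_{ni}\to e^{ik_i\ell_i}f_{ni}.
\end{equation}
Thus $\re f_{nn}$ and the phases can be given any values. Equations~(\ref{slope}) and (\ref{kink}) exhaust the source-independent information on these amplitudes.

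The transformations of Ref.~\cite{Epelbaum} preserve the $S$ matrix, whereas this one changes it. The transformed source is nonlocal, so analyses with an independently established source are not contradicted. Such analyses need that input to obtain $\re f_{nn}$, but not to obtain $|f_{ni}|$.

\subsection{Signatures of the $P_{css}(4493)$ and $P_{css}(4633)$}

\begin{table*}
\caption{Inputs to Eq.~(\ref{sol}) at the two upper thresholds, from Eqs.~(\ref{v}) and (\ref{g}). The $g_l$ are in GeV and the potentials in GeV$^{-1}$. For $c_{34}=0$, subtract $v_{34}$ from $\bar v_{34}$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & PB, 4545 MeV & PB, 4564 MeV & VB, 4689 MeV & VB, 4706 MeV\\ \hline
$g_1$ & $-0.072+0.688i$ & $-0.162+0.715i$ & $-0.226+0.731i$ & $-0.352+0.754i$\\
$g_2$ & $0.277+0.489i$ & $0.228+0.531i$ & $0.267+0.499i$ & $0.221+0.537i$\\
$g_3$ & $0.499$ & $0.464+0.206i$ & $0.500$ & $0.468+0.199i$\\
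$g_4$ & $0.327$ & $0.498$ & $0.332$ & $0.499$\\
$\bar v_{33}$ & $-3.699+0.294i$ & $-3.762+0.293i$ & $-3.914+0.304i$ & $-3.984+0.297i$\\
$\bar v_{34}$ & $-5.579-0.416i$ & $-5.567-0.414i$ & $-5.722-0.430i$ & $-5.690-0.420i$\\
$\bar v_{44}$ & $0.274+0.587i$ & $0.202+0.585i$ & $0.154+0.607i$ & $0.061+0.593i$\\
$v_{34}$ & $-5.699$ & $-5.740$ & $-5.941$ & $-5.977$
\end{tabular}
\end{ruledtabular}
\end{table*}

The slopes and kinks of the $P_{css}$ model follow from closed formulas by substitution, with no integral over a source. Eliminating channels 2 and 1 from $f=v+vgf$ leads us to define, for $a,b\in\{3,4\}$,
\begin{align}
d_2&=1-v_{22}g_2,\qquad d_1=1-v_{12}^2g_1g_2/d_2,\nonumber\\
\bar v_{ab}&=v_{ab}+v_{1a}v_{1b}\,g_1/d_1,\qquad A_a=1-\bar v_{aa}g_a,\nonumber\\
D&=A_3A_4-\bar v_{34}^2\,g_3g_4 .
\end{align}
The amplitudes are
\begin{align}
f_{33}&=\frac{A_4/D-1}{g_3},\quad f_{44}=\frac{A_3/D-1}{g_4},\quad f_{43}=\frac{\bar v_{34}}{D},\nonumber\\
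f_{41}&=\frac{v_{14}A_3+v_{13}g_3\bar v_{34}}{d_1D},\quad f_{42}=\frac{v_{12}g_1}{d_2}f_{41}.
\label{sol}
\end{align}
We take baryon masses $(1318,2469,2577,2697)$~MeV. The meson masses are $(2980,1968,1968,1867)$~MeV for PB and $(3097,2112,2112,2009)$~MeV for VB. These reproduce the thresholds of Ref.~\cite{Lai}.

Reference~\cite{Lai} does not quote $F$. With Eq.~(\ref{g}), the value of 93~MeV stated in Ref.~\cite{MMR} does not reproduce the published PB pole at $(4493.35-36.84i)$~MeV, so we fix $F$ from that pole. With channels 1 and 2 on the second sheet, $F=104.5$~MeV gives
\begin{equation}
A_3A_4=1.525-0.468i,\quad \bar v_{34}^2g_3g_4=1.526-0.471i
\end{equation}
at that energy. One real parameter thus reproduces both the mass and the width. With the same $F$, the two terms of $D$ agree within 3\% at the published VB pole.

\begin{table}
\caption{Source-independent observables of the $P_{css}$ model, in fm (last row in fm$^2$). Every entry is zero for any uncoupled interaction.}
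\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{PB} & \multicolumn{2}{c}{VB}\\
 & full & $c_{34}=0$ & full & $c_{34}=0$\\ \hline
$\lambda_3$ & 0.172 & 0.012 & 0.170 & 0.010\\
$\lambda_4$ & 0.223 & 0.243 & 0.229 & 0.212\\
$|f_{41}|$ & 0.139 & 0.175 & 0.138 & 0.158\\
$|f_{42}|$ & 0.046 & 0.058 & 0.052 & 0.059\\
$|f_{43}|$ & 0.185 & 0.032 & 0.186 & 0.033\\
$\chi_{43}/[\xi_{43}C_4(0)]$ & 0.068 & 0.0021 & 0.069 & 0.0022
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab1} lists the intermediate values and Table~\ref{tab2} the results. As a check, the two expressions for $\lambda_4$ in Eq.~(\ref{slope}) agree. For PB, $2\,\im f_{44}=0.223$~fm, while the three open channels contribute $0.140$, $0.012$ and $0.071$~fm.

We also show the case $c_{34}=0$, which removes the binding~\cite{MMR} but keeps the couplings to charmonium. It is harder to distinguish from the full model than the uncoupled case of Ref.~\cite{Lai}. Indeed $\lambda_4$ hardly changes, because it is dominated by conversion to $\eta_c\Xi^-$ or $J/\psi\Xi^-$.

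Two features of the $D_s^{(*)-}\Xi_c^{\prime0}$ CF do isolate the binding transition. Switching on $c_{34}$ multiplies the slope $\lambda_3$ by about 15. It multiplies the normalized kink, located at $k_3=206$~MeV for PB and $199$~MeV for VB, by about 30. A purely elastic repulsion produces neither feature. This resolves the ambiguity between coupled-channel binding and elastic repulsion that Ref.~\cite{Lai} found in this channel.

The entries of Table~\ref{tab2} inherit the uncertainty of the model, including its cutoff dependence. Their extraction from data does not. Such a measurement would establish the size of the transition, while attributing a pole to that transition would still require a dynamical model.

Independence of the source has a statistical cost. Suppose that $\mathcal N$ pairs are distributed as $q^2dq$ on $[0,K]$, and that a nearly flat $C_n$ is fitted by a quadratic in $q/K$. The Fisher matrix of the relative coefficients is $3\mathcal N/(j+l+3)$, with $j,l=0,1,2$. Its inverse gives $\mathrm{var}(\lambda_nK)\simeq960/\mathcal N$, and the omitted cubic term biases $\lambda_n$ at order $K^2$. For $K=60$~MeV, a $3\sigma$ signal of $\lambda_3=0.17$~fm needs about $3\times10^6$ pairs, far beyond present charmed samples. Sample purity and momentum resolution must also be corrected for. Lighter Coulomb-free pairs are the natural first test.

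\subsection{Two-channel illustration}

A zero-range system shows how the source drops out. Take two channels with equal $\mu_l$ and $w_l$ and a common profile, and use Eq.~(\ref{dens}) at all $r$~\cite{CC}. Near the upper threshold,
\begin{equation}
f_{22}=\frac{a}{1-iqa},\quad f_{21}=\frac{t}{1-iqa},\quad f_{11}=c+\frac{iqt^2}{1-iqa},
\end{equation}
where $a$, $t$ and $c$ are analytic in $q^2$. Let angle brackets denote source averages. Then
\begin{equation}
C_2(0)=\Big\langle\frac{|r+a|^2+|t|^2}{r^2}\Big\rangle .
\end{equation}

In $C_1$, the terms linear in $f_{11}$ have opposite second-order coefficients on the two sides of the threshold and do not contribute to the kink. A term $|z_0+z_1q+\dots|^2$ contributes $2|z_1|^2$. For $f_{11}$ one has $z_1=it^2$, and for $f_{21}e^{iqr}$ one has $z_1=it(r+a)$. Hence
\begin{equation}
\chi_{21}=2|t|^4\langle r^{-2}\rangle+2|t|^2\Big\langle\frac{|r+a|^2}{r^2}\Big\rangle=2|t|^2C_2(0),
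\end{equation}
in agreement with Eq.~(\ref{kink}) for every profile.

When $|t|$ is small compared with the source size, the second term dominates. It comes from the off-diagonal wave function, which Ref.~\cite{Lai} found negligible for the overall line shape. That component must be kept to obtain the kink.

For a Gaussian source of large radius $R$, the linear terms are $\alpha_1=O(R^{-2})$ and $\beta_1=-2|t|^2/(\sqrt\pi R)+O(R^{-2})$. Reading Eq.~(\ref{CS}) as an equality would return $|t|^2/(\sqrt\pi R)$ in place of $|t|$. The kink tends instead to $2|t|^2$, although it is confined to $\kappa\lesssim1/R$.

Reference~\cite{Lai} also proposed the similarity of two CFs as a measure of their coupling. That inference needs prior knowledge of the diagonal potentials. If two channels have equal masses, sources and diagonal potentials, exchange symmetry gives $C_1=C_2$ for every off-diagonal potential. This includes zero coupling with each channel bound separately. Equations~(\ref{slope}) and (\ref{kink}) require no such knowledge.

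\section{Summary}

We have shown that femtoscopy determines coupled-channel transition strengths independently of the source and of the off-shell interaction. The identities (\ref{id1}) and (\ref{id2}) and the sum rule (\ref{sum}) hold to all orders in the momentum around a Coulomb-free $S$-wave threshold. Their leading terms give the imaginary part of the scattering length and the modulus of each transition amplitude. An explicit family of interactions and sources with identical CFs shows that the real part and the phases cannot be obtained in this way.

For the $P_{css}(4493)$ and $P_{css}(4633)$, the decisive channel is $D_s^{(*)-}\Xi_c^{\prime0}$. The vector-exchange model predicts a slope of $0.17$~fm and a kink corresponding to $|f_{43}|\simeq0.19$~fm. Both are strongly reduced without the binding transition, and both vanish for every uncoupled interaction.

\end{document}
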